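\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\de}[1]{\textbf{#1}}

\title{Primitive positive definability over the real numbers with semialgebraic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer classified the convex subsets of $\IR^n$ up to primitive positive definitions with infinite conjunctions. Reductions between constraint satisfaction problems and lifts in conic optimisation require finite formulas. We study finite formulas for closed semialgebraic cones.

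We prove that every such cone which is convex and not polyhedral defines the second-order cone exactly. Without convexity, every such cone which is not semilinear defines the second-order cone or the closure of its complement. Both results hold in every dimension. In $\IR^3$ we obtain a complete classification: there are exactly six classes, and the class of a cone can be read off from its shape.

As a consequence, linear programming with additional closed semialgebraic cones is in P if the cones are polyhedral, is NP-hard if one of them is not convex, and in all other cases lies in $\exists\IR\cap\forall\IR$ and is at least as hard as exact second-order cone feasibility.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the expressive power of a single curved constraint. The question can be put in logical or in geometric terms. In logic, one asks which relations have a primitive positive definition from a set $S$ and linear inequalities. In geometry, one asks which sets arise from $S$ and polyhedra by affine images, affine preimages and finite intersections.

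Meyer \cite{Mey24} answered this question for convex sets when infinite intersections are allowed, and found six classes. Curvature plays no role in that classification, since a disc is an intersection of squares. With finite intersections, a square only yields polyhedra. It is then much less clear what a curved set yields. For example, take a convex cone bounded by an algebraic curve of large genus. Its sections and projections are bounded by ever more complicated algebraic varieties, and there is no evident reason why a circle should occur among them. We show that it always does: \emph{every closed convex semialgebraic cone which is not polyhedral defines the second-order cone.}

The method does not need convexity. It shows that the equation of a curved boundary is irrelevant, and that only the side on which the set lies matters. As a result, every closed semialgebraic cone in $\IR^3$, convex or not, is primitively positively interdefinable with exactly one of the following cones:
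\begin{enumerate}
\item a half-space $z\ge 0$,
\item a pair of planes $xy=0$,
\item the second-order cone $\sqrt{x^2+y^2}\le z$,
\item the solid double cone $x^2+y^2\le z^2$,
\item the outside of the double cone $x^2+y^2\ge z^2$,
\item the surface of the double cone $x^2+y^2=z^2$.
\end{enumerate}

The closest earlier result is due to Scheiderer \cite{Sch21}, who proved that the second-order cone defines every closed convex semialgebraic subset of the plane. Our result on convex cones goes in the opposite direction. Other work on cone lifts mainly shows that certain cones are not definable from others \cite{Faw19,Ave19}. For first-order formulas, it is known that a semialgebraic set which is not semilinear defines multiplication on an interval \cite{MPP92}. Theorem \ref{ThmGap} is a counterpart of this for primitive positive formulas.

The motivation from constraint satisfaction goes back to Bodirsky, Jonsson and von Oertzen \cite{BJO12}. They asked which semialgebraic relations can be added to linear programming without losing polynomial-time solvability. They settled the semilinear case and left curved convex relations open. For closed cones, Theorem \ref{ThmCSP} shows that no curved convex relation can be added unless exact second-order cone feasibility, and with it PosSLP, is in P. Miltzow and Schmiermann \cite{MS24} proved that a convexly curved and a concavely curved constraint together give $\exists\IR$-hardness under mild conditions. Their reduction uses approximations, and they point out that it gives no primitive positive definition of multiplication. For cones, Theorem \ref{ThmSix} provides one.

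Section \ref{SecResults} states the results, using the notions of Section \ref{SecDef}. Sections \ref{SecRep} to \ref{SecNon} contain the constructions and the obstructions. Section \ref{SecCor} combines them and derives the consequences for complexity.

\section{General definitions}\label{SecDef}

\subsection{Notions from semialgebraic geometry}

\begin{definition}
A \de{cone} is a nonempty subset of $\IR^n$ which is closed under multiplication with nonnegative scalars. It need not be convex. A cone is \de{polyhedral} if it is given by finitely many non-strict linear inequalities. A closed cone is \de{semilinear} if it is a finite union of polyhedral cones.
\end{definition}

\begin{definition}
Let $k$ be a subfield of $\IR$. A set or function is \de{semialgebraic over $k$} if it is first-order definable in the real field with parameters from $k$. For $k=\IR$ we omit the field.
\end{definition}

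We use the standard facts on semialgebraic sets from \cite{BCR98}: quantifier elimination, semialgebraic choice, cylindrical decomposition, stratification into finitely many connected analytic semialgebraic manifolds, and convergent Puiseux expansions. An analytic germ is semialgebraic if and only if it is algebraic.

\subsection{Definability}

\begin{definition}
A \de{pp-formula} (primitive positive formula) is an existentially quantified finite conjunction of atomic formulas. A set $\Gamma$ of relations on $\IR$ \de{defines $T$ over $k$} if $T$ has a pp-definition in the structure
$$(\IR;\ +,\ \le,\ 1,\ \cdot c\mid c\in k,\ \Gamma).$$
For $k=\IR$ we say that $\Gamma$ \de{defines} $T$. Two sets are \de{interdefinable} if each defines the other.
\end{definition}

The sets defined by $\Gamma$ over $k$ include all polyhedra with coefficients in $k$. They are closed under finite intersections, Minkowski sums, and images and preimages under affine maps with coefficients in $k$.

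\begin{definition}
For finite $\Gamma$, the problem $\CSP(\Gamma)$ asks whether a given pp-sentence holds in $(\IR;+,\le,1,\Gamma)$.
\end{definition}

The problem $\CSP(\emptyset)$ is polynomial-time equivalent to linear programming feasibility. Adding to $\Gamma$ a relation which it defines over $\IQ$ does not change the complexity \cite[Section 2]{BJO12}.

\subsection{Newly introduced definitions}

Throughout, $\eps$ is one of the signs $+$ and $-$, and points of $\IR^3$ are written as $w=(w_0,w_1,w_2)$. The letter $J$ denotes a compact interval with nonempty interior.

\begin{definition}
Let $\varphi$ be a continuous function on $J=[s,t]$. Put
$$W_J=\{(w_0,w_1)\mid sw_0\le w_1\le tw_0\}.$$
Note that $w_0>0$ on $W_J\setminus\{0\}$. On $W_J\times\IR$, define the \de{gap} by
$$G_\varphi(w)=w_2-w_0\,\varphi(w_1/w_0),\qquad G_\varphi(0,0,w_2)=w_2,$$
and put
$$E^\eps(\varphi,J)=\{w\in W_J\times \IR\mid \eps\, G_\varphi(w)\ge 0\}.$$
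We call $\varphi$ \de{curved} on $J$ if it is semialgebraic and analytic near $J$ and $\varphi''>0$ on $J$.
\end{definition}

So $E^+$ is the closed cone over the region above the graph, and $E^-$ is the closed cone over the region below it.

\begin{definition}
A cone $S\subseteq\IR^3$ has an \de{$\eps$-arc} if there are a function $\varphi$ curved on some $J$ and an interior point $a$ of $J$ such that, after a linear change of coordinates, $S$ agrees near $(1,a,\varphi(a))$ with $E^\eps(\varphi,J)$ or with $E^+(\varphi,J)\cap E^-(\varphi,J)$. We speak of a \de{convex arc} for $\eps=+$ and of a \de{concave arc} for $\eps=-$.
\end{definition}

\begin{notation}
We write
\begin{align*}
\Lambda^+&=\{w\mid w_0\ge0,\ w_2\ge0,\ w_0w_2\ge w_1^2\},\\
\Lambda^-&=\IR^3\setminus\operatorname{int}\Lambda^+,\\
R_\perp&=\{(x,y)\mid x\ge0,\ y\ge0,\ xy=0\}.
\end{align*}
The cone $\Lambda^+$ is the second-order cone up to a rational change of coordinates.
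\end{notation}

\section{Results overview}\label{SecResults}

The first result is the classification in dimension three.

\begin{thm}\label{ThmSix}
Let $\Gamma$ be a set of closed semialgebraic cones in $\IR^3$ and let $T$ be another such cone. Consider the three properties of being non-convex, having a convex arc, and having a concave arc. Then $\Gamma$ defines $T$ if and only if each of these properties which holds for $T$ holds for some member of $\Gamma$.

In particular, a closed semialgebraic cone in $\IR^3$ is interdefinable
\begin{enumerate}
\item with $z\ge0$ if and only if it is polyhedral,
\item with $xy=0$ if and only if it is semilinear and not convex,
\item with $\sqrt{x^2+y^2}\le z$ if and only if it is convex and not polyhedral,
\item with $x^2+y^2\le z^2$ if and only if it is not convex, has a convex arc, and has no concave arc,
\item with $x^2+y^2\ge z^2$ if and only if it has a concave arc and no convex arc,
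\item with $x^2+y^2=z^2$ if and only if it has arcs of both kinds.
\end{enumerate}
Exactly one of these cases holds. A cone in the last class defines every semialgebraic set of every arity.
\end{thm}

In higher dimensions there are more classes. The second result says that no new minimal curved classes appear.

\begin{thm}\label{ThmGap}
Let $S\subseteq\IR^n$ be a closed semialgebraic cone.
\begin{enumerate}
\item If $S$ is convex and not polyhedral, then $S$ defines $\Lambda^+$. More precisely,
$$\Lambda^+=\pi(S^m\cap L)$$
for some $m$, some linear subspace $L\subseteq\IR^{nm}$ and some linear map $\pi$. If $S$ is semialgebraic over $\IQ$, then it defines $\Lambda^+$ over $\IQ$.
\item If $S$ is not semilinear, then $S$ defines $\Lambda^+$ or $\Lambda^-$.
\end{enumerate}
\end{thm}

The problem $\CSP(\Lambda^+)$ is exact second-order cone feasibility. The problem PosSLP asks whether an arithmetic circuit over $0,1,+,-,\times$ computes a positive integer \cite{ABKM09}. It is not known to be in NP, and there is a conditional hardness result for it \cite{BJ24}. The class $\exists\IR$ consists of the problems which reduce in polynomial time to the existential theory of the reals, and $\forall\IR$ consists of their complements.

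\begin{thm}\label{ThmCSP}
Let $\Gamma$ be a finite set of closed cones of any arities which are semialgebraic over $\IQ$.
\begin{enumerate}
\item If all members are polyhedral, then $\CSP(\Gamma)$ is in \textup{P}.
\item If all members are convex and one is not polyhedral, then $\CSP(\Lambda^+)$ and \textup{PosSLP} reduce to $\CSP(\Gamma)$ in polynomial time, and $\CSP(\Gamma)$ is in $\exists\IR\cap\forall\IR$. If in addition all arities are at most three, then $\CSP(\Gamma)$ is polynomial-time equivalent to $\CSP(\Lambda^+)$.
\item If some member is not convex, then $\CSP(\Gamma)$ is \textup{NP}-hard.
\end{enumerate}
\end{thm}

\subsection{Examples}

\begin{example}
The following cones illustrate the classes and the hypotheses.
\begin{itemize}
\item The cones $(|x|^p+|y|^p)^{1/p}\le z$ for rational $p>1$ and the cone over a convex oval of any algebraic curve are in class 3. So each of them defines all the others.
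\item The cone over two disjoint closed discs is in class 4. The cone over a closed square with a small open disc removed is in class 5. The cone over a closed annulus is in class 6.
\item The cones of positive semidefinite $d\times d$ matrices form an infinite strictly increasing chain \cite{Faw19,Ave19}. So the number of classes is infinite if the dimension is not bounded.
\item The cone over the convex hull of $(0,0)$ and the points $(1/i,1/i^2)$, $i\ge1$, is closed, convex and not polyhedral. Every set which it defines is a countable union of polyhedra, and $\Lambda^+$ is not. So Theorem \ref{ThmGap} fails for general convex cones.
\end{itemize}
\end{example}

\begin{rem}
Our proofs use that the relations are cones. We do not decide whether every compact convex semialgebraic set other than a polytope defines the disc. Theorem \ref{ThmGap} shows that the cone over it does.
\end{rem}

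\subsection{Overview of the proof}

Section \ref{SecRep} shows that an $\eps$-arc defines $\Lambda^\eps$. Its main step, Lemma \ref{LemTransfer}, builds a finite system of copies of the given arc whose gaps control the gap of a second arc. The system is finite because of a Hilbert function computation on a projective curve. Section \ref{SecAll} goes back from $\Lambda^\eps$ to arbitrary arcs, including their singular end points. Section \ref{SecNon} separates the classes.

\section{Defining the representatives}\label{SecRep}

\subsection{Geometric considerations}

\begin{lemma}\label{LemUnion}
A closed cone $S$ which is not convex defines $R_\perp$. Two cones $T',T''\subseteq\IR^n$ together with $R_\perp$ define $T'\cup T''$.
\end{lemma}
\begin{proof}
As $S$ is closed, there are $p,q\in S$ such that the open segment between them misses $S$. They are linearly independent, since otherwise the segment would lie on the rays through $p$ and $q$. Hence $R_\perp=\{(x,y)\mid x,y\ge0,\ xp+yq\in S\}$.

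The union consists of the sums $w'+w''$ with $w'\in T'$ and $w''\in T''$ for which there is $(x,y)\in R_\perp$ with $|w'_i|\le x$ and $|w''_i|\le y$ for all $i$.
\end{proof}

\begin{lemma}\label{LemSandwich}
Let $J\subseteq J'$, where $J$ has end points in $k$. Let $T\subseteq E^\eps(\varphi,J')$ be a cone which contains $(1,a,\varphi(a))$ for all $a\in J$. Then $T$ defines $E^\eps(\varphi,J)$ over $k$.
\end{lemma}
\begin{proof}
Add the ray through $(0,0,\eps1)$ to $T$ and intersect with $W_J\times\IR$.
\end{proof}

\begin{lemma}\label{LemParabolaCone}
For every $J=[s,t]$, the cones $E^\eps(a^2,J)$ and $\Lambda^\eps$ are interdefinable. If $s,t\in\IQ$, then $E^+(a^2,J)$ defines $\Lambda^+$ over $\IQ$.
\end{lemma}
\begin{proof}
Let $M^\eps=\Lambda^\eps\cap\IR_{\ge0}^3=\{v\ge0\mid \eps(v_0v_2-v_1^2)\ge0\}$. Let $L\colon w\mapsto v$ be the invertible linear map with
$$L(1,a,a^2)=\big((t-a)^2,\ (t-a)(a-s),\ (a-s)^2\big)\qquad\text{for all }a.$$
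Then $v_0v_2-v_1^2=(t-s)^2(w_0w_2-w_1^2)$ and
$$v_0+v_1=(t-s)(tw_0-w_1),\qquad v_1+v_2=(t-s)(w_1-sw_0).$$
So $v\ge0$ implies $(w_0,w_1)\in W_J$, with $w_0=0$ only for $v=0$. It follows that $L(E^\eps(a^2,J))\cap\IR^3_{\ge0}=M^\eps$. By Lemma \ref{LemSandwich}, the cone $L^{-1}(M^\eps)$ defines $E^\eps(a^2,J)$.

It remains to define $\Lambda^\eps$ from $M^\eps$. Let $\rho$ change the sign of $v_1$. Then
$$\Lambda^+=M^++\rho M^+,\qquad \Lambda^-=M^-\cup\rho M^-\cup\{v_0\le0\}\cup\{v_2\le0\}.$$
The union is allowed by Lemma \ref{LemUnion}, since $M^-$ is not convex.
\end{proof}

\subsection{Transferring one arc to another}

We work with the following data. Let $k\subseteq\IR$ be a subfield, let $\varphi$ be curved on $J_0$, and let $a_0\in\IR$. Let $z=(z_0,\dots,z_m)$ with $z_0=1$ be a tuple of real analytic germs at $a_0$ in the variable $a$, all algebraic over $k(a)$. Assume that their $k$-linear span contains
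\begin{itemize}
\item the germ $a$ and a germ $\psi$ with $\psi''(a_0)>0$,
\item germs $f_j$ and $\varphi\circ f_j$ for $j=1,\dots,r$, where $b_j=f_j(a_0)$ is in the interior of $J_0$ and $f_j'(a_0)\ne0$.
\end{itemize}
For $g$ in this span, let $[g]\in k[Z_0,\dots,Z_m]$ be a linear form with $[g](z)=g$. Let $I$ be the ideal generated by the forms over $k$ which vanish on $z$. Let $C\subseteq\IP^m(\IC)$ be the curve defined by $I$, and let $P\in C$ be the point given by $z(a_0)$. The tangent to $\varphi$ at $b_j$ gives the real linear form
$$D_j=[\varphi\circ f_j]-\varphi'(b_j)\,[f_j]+\big(b_j\varphi'(b_j)-\varphi(b_j)\big)Z_0 .$$

\begin{lemma}\label{LemTransfer}
Assume that $P$ is a nonsingular point of $C$ and that $P$ is the only common zero of $D_1,\dots,D_r$ on $C$. Then $E^\eps(\varphi,J_0)$ defines $E^\eps(\psi,J)$ over $k$, for some $J$ which has rational end points and contains $a_0$ in its interior.
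\end{lemma}

Step 2 of the proof writes a tangent of $\psi$ as a positive combination of tangents of $\varphi$. For $\eps=+$, decompositions of this kind underlie the factorisation theorem of \cite{GPT13} and the proof in \cite{Sch21}. Here we also arrange that the tangents span a whole conormal space. This makes the argument work for both signs.

\begin{proof}
Let $A=k[Z_0,\dots,Z_m]/I$ and $B=A\otimes_k\IR$, with graded parts $A_N$ and $B_N$. Every $F\in B_N$ gives an analytic germ $F(z(a))$. Values, derivatives and the order of $F$ refer to this germ at $a_0$. The form $D_j$ has order two, with second derivative $\varphi''(b_j)f_j'(a_0)^2>0$. The same holds for
$$D=[\psi]-\psi'(a_0)\,[a]+\big(a_0\psi'(a_0)-\psi(a_0)\big)Z_0,$$
with second derivative $\psi''(a_0)>0$.

\emph{Step 1: the ideal of the tangents.}
As the characteristic is zero, $A\otimes_k\IC$ is reduced and is the homogeneous coordinate ring of $C$. So the local ring of $\operatorname{Proj}B$ at $P$ is a discrete valuation ring with residue field $\IR$. It contains the function $a-a_0$ of order one, so its valuation is the order.

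Let $\mathfrak d=(D_1,\dots,D_r)\subseteq B$ and let $\mathfrak m\subseteq B$ be the homogeneous ideal of $P$. By assumption, $\mathfrak m\mathfrak d$ defines a subscheme which is supported at $P$. It has length three. Hence the Hilbert polynomial of $B/\mathfrak m\mathfrak d$ is the constant $3$. Fix $N\ge2$ so large that $(\mathfrak m\mathfrak d)_N$ has codimension three in $B_N$.

The forms of order at least three also have codimension three in $B_N$, since the germs $1,a,a^2$ occur. They include $(\mathfrak m\mathfrak d)_N$. Therefore
\begin{align}
(\mathfrak m\mathfrak d)_N&=\{F\in B_N\mid F\text{ has order}\ge3\},\label{EqThree}\\
\mathfrak d_N&=\{F\in B_N\mid F\text{ has order}\ge2\},\label{EqTwo}
\end{align}
where \eqref{EqTwo} follows from \eqref{EqThree} because $Z_0^{N-1}D_1$ has order two.

\emph{Step 2: a positive combination.}
Choose $c>0$ such that $D-c\sum_jD_j$ has order at least three. By \eqref{EqThree},
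$$Z_0^{N-1}D=\sum_{j=1}^r h_jD_j\qquad\text{with }h_j\in B_{N-1},\ h_j(a_0)=c.$$
For each $j$, choose a basis of $B_{N-1}$ whose members are close to $h_j$ and have average $h_j$. As $A_{N-1}$ is dense in $B_{N-1}$, a small perturbation gives a basis $(\alpha_{ji})_i$ of $B_{N-1}$ with
$$\alpha_{ji}\in A_{N-1},\qquad \alpha_{ji}(a_0)>0,\qquad h_j=\sum_i\beta_{ji}\alpha_{ji},\qquad\beta_{ji}>0 .$$
So the forms $\alpha_{ji}D_j$ span $\mathfrak d_N$, and
\begin{equation}\label{EqPositive}
Z_0^{N-1}D=\sum_{j,i}\beta_{ji}\,\alpha_{ji}D_j .
\end{equation}

\emph{Step 3: the variables.}
Let $\Xi$ be the dual space of $B_N$. A $k$-basis of $A_N$ gives coordinates on $\Xi$. In these coordinates, the following linear maps $\Xi\to\IR^3$ have coefficients in $k$:
\begin{align*}
X(\xi)&=\big(\xi(Z_0^N),\ \xi(Z_0^{N-1}[a]),\ \xi(Z_0^{N-1}[\psi])\big),\\
X_{ji}(\xi)&=\big(\xi(\alpha_{ji}Z_0),\ \xi(\alpha_{ji}[f_j]),\ \xi(\alpha_{ji}[\varphi\circ f_j])\big).
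\end{align*}
For $a$ near $a_0$, let $\xi_a\in\Xi$ be the evaluation at $z(a)$. Then
\begin{equation}\label{EqOnCurve}
X(\xi_a)=(1,a,\psi(a)),\qquad X_{ji}(\xi_a)=\alpha_{ji}(a)\,\big(1,f_j(a),\varphi(f_j(a))\big).
\end{equation}
So the gaps $g=G_\psi\circ X$ and $g_{ji}=G_\varphi\circ X_{ji}$ are analytic near $\xi_{a_0}$. They vanish on the two-dimensional manifold $\Sigma$ of the points $\lambda\xi_a$ with $(\lambda,a)$ near $(1,a_0)$.

The gradient of $G_\varphi$ at a positive multiple of $(1,b,\varphi(b))$ is $(b\varphi'(b)-\varphi(b),-\varphi'(b),1)$, and likewise for $\psi$. Hence the differentials at $\xi_{a_0}$, viewed as elements of $B_N$, are
$$dg=Z_0^{N-1}D,\qquad dg_{ji}=\alpha_{ji}D_j .$$

\emph{Step 4: comparing the gaps.}
The conormal space of $\Sigma$ at $\xi_{a_0}$ consists of the forms of order at least two. By \eqref{EqTwo}, it is spanned by the $dg_{ji}$. Select some of the $g_{ji}$ whose differentials are a basis of it. They are part of a local coordinate system, and their common zero set is $\Sigma$ near $\xi_{a_0}$.

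The function $g-\sum\beta_{ji}g_{ji}$ vanishes on $\Sigma$, so it is a combination of the selected $g_{ji}$ with analytic coefficients. Its differential at $\xi_{a_0}$ is zero by \eqref{EqPositive}, so these coefficients vanish at $\xi_{a_0}$. Thus, on a neighbourhood $U$ of $\xi_{a_0}$,
\begin{equation}\label{EqGaps}
g=\sum_{j,i}\tilde\beta_{ji}\,g_{ji}\qquad\text{with functions }\tilde\beta_{ji}>0 .
\end{equation}

Take a rational polytope inside $U$ with $\xi_{a_0}$ in its interior, and let $\Omega$ be the polyhedral cone which it generates. Then $E^\eps(\varphi,J_0)$ defines over $k$ the cone
$$T=\Big\{X(\xi)\ \Big|\ \xi\in\Omega\ \land\ \bigwedge_{j,i}X_{ji}(\xi)\in E^\eps(\varphi,J_0)\Big\}.$$
By \eqref{EqGaps} and homogeneity, $T\subseteq E^\eps(\psi,J')$ for an interval $J'$ around $a_0$. By \eqref{EqOnCurve}, $T$ contains $(1,a,\psi(a))$ for all $a$ near $a_0$. Now apply Lemma \ref{LemSandwich}.
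\end{proof}

\subsection{Defining the parabola}

A tangent to an algebraic curve usually meets the curve in further complex points. Each of them is an unwanted zero of a form $D_j$. We remove them by using the arc twice, with two different parametrisations.

\begin{lemma}\label{LemParabola}
Let $k$ be countable. Let $\varphi$ be curved on $J_0$ and semialgebraic over $k$. Then $E^\eps(\varphi,J_0)$ defines $E^\eps(a^2,J)$ over $k$, for some $J$ with rational end points.
\end{lemma}
\begin{proof}
In this proof, algebraic and transcendental are meant over $k$. Choose $0\ne p\in k[X,Y]$ with $p(a,\varphi(a))=0$ on $J_0$. We claim that there is $0\ne Q\in k[X,X']$ such that for all transcendental $b\in J_0$ and all $b'\in\IC$,
\begin{equation}\label{EqQ}
p\big(b',\ \varphi(b)+\varphi'(b)(b'-b)\big)=0\quad\Longrightarrow\quad Q(b,b')=0 .
\end{equation}
Indeed, $K=k(X)[\varphi,\varphi']$ is a finite field extension of $k(X)$. The polynomial $p(X',\varphi+\varphi'\cdot(X'-X))\in K[X']$ is nonzero, because the curve $p=0$ cannot contain infinitely many lines. So it divides, in $K[X']$, a nonzero $Q\in k[X,X']$, namely its norm with denominators cleared. All elements of $K$ can be evaluated at $b$, which gives \eqref{EqQ}.

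Choose a transcendental $a_0$ in the interior of $J_0$. Then $Q(a_0,X')\ne0$. Let $a_1,\dots,a_l$ be its complex roots other than $a_0$. For $i\ge1$, the map $f\mapsto(f(a_0),f(a_i))$ sends the complex polynomials of degree at most two onto $\IC^2$. So $Q(f(a_0),f(a_i))$ is a nonzero polynomial in the coefficients of $f$. Hence there is $f=c_0+c_1a+c_2a^2\in\IQ[a]$ with $c_2\neq0$ such that $f(a_0)$ is in the interior of $J_0$ and
\begin{equation}\label{EqGeneric}
Q(f(a_0),f(a_i))\ne0\qquad\text{for }i=1,\dots,l.
\end{equation}
Note that $f(a_0)$ is transcendental and $f'(a_0)\ne0$. We apply Lemma \ref{LemTransfer} to
$$z=(1,\ a,\ a^2,\ \varphi,\ \varphi\circ f),\qquad f_1=a,\qquad f_2=f,\qquad\psi=a^2 .$$

The curve $C$ is defined and irreducible over $k$. Its singular points and its points with $Z_0=0$ form finite sets defined over $k$, so they have algebraic coordinates. In particular, $P$ is nonsingular.

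Consider a common zero of $D_1$ and $D_2$ on $C$ with $Z_0=0$. Its algebraic coordinates satisfy
$$Z_3=\varphi'(a_0)Z_1,\qquad Z_4=\varphi'(f(a_0))\,(c_1Z_1+c_2Z_2).$$
Both slopes are transcendental, since $\varphi'$ is injective and semialgebraic over $k$. The first equation gives $Z_1=Z_3=0$, and then the second gives $Z_2=Z_4=0$. So there is no such point.

Every other point of $C$ has the form $(1:x:x^2:y_1:y_2)$ with $p(x,y_1)=p(f(x),y_2)=0$. If $D_1$ and $D_2$ vanish there, then \eqref{EqQ} gives $Q(a_0,x)=0$ and $Q(f(a_0),f(x))=0$. By \eqref{EqGeneric}, we get $x=a_0$. The equations $D_1=D_2=0$ then determine $y_1$ and $y_2$, so the point is $P$.
\end{proof}

\begin{thm}\label{ThmArc}
A cone $S\subseteq\IR^3$ with an $\eps$-arc defines $\Lambda^\eps$.
\end{thm}
\begin{proof}
Change coordinates as in the definition of an arc, and intersect $S$ with a small polyhedral cone around $(1,a,\varphi(a))$. By Lemma \ref{LemSandwich}, this defines $E^\eps(\varphi,J_0)$ for some $J_0$. The function $\varphi$ is semialgebraic over a finitely generated field. So Lemmas \ref{LemParabola} and \ref{LemParabolaCone} apply.
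\end{proof}

\subsection{Finding an arc in higher dimensions}

\begin{lemma}\label{LemConvexHigh}
Let $k$ be countable. Let $S\subseteq\IR^n$ be a closed convex cone which is semialgebraic over $k$ and not polyhedral. Then $S$ defines $\Lambda^+$ over $k$.
\end{lemma}
\begin{proof}
Some coordinate projection maps the span of $S$ isomorphically onto a coordinate space. So we may assume that $S$ has nonempty interior. After a rational change of coordinates, the last unit vector $e$ is an interior point. As $S\ne\IR^n$, we have $-e\notin S$. Hence $S$ is the epigraph of a convex, positively homogeneous function $\Phi\colon\IR^{n-1}\to\IR$.

This function is analytic on a dense open set with finitely many components. Suppose that its Hessian vanishes there. Then $\Phi$ agrees on each component with an affine function. By convexity and continuity, $\Phi$ is the maximum of these functions, so $S$ is polyhedral.

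Thus there are rational vectors $u,v$ such that $\varphi(a)=\Phi(u+av)$ is curved on a rational interval $J_0$. We have
$$E^+(\varphi,J_0)=\{w\in W_{J_0}\times\IR\mid (w_0u+w_1v,\ w_2)\in S\}.$$
Apply Lemmas \ref{LemParabola} and \ref{LemParabolaCone}.
\end{proof}

\begin{lemma}\label{LemGeneralHigh}
Let $S\subseteq\IR^n$ be a closed semialgebraic cone which defines no cone in $\IR^3$ with an arc. Then $S$ is semilinear.
\end{lemma}
\begin{proof}
We start with an observation. Suppose that $S$ defines a cone which, near a point $(u,\Phi(u))$, is the graph, the epigraph or the hypograph of an analytic function $\Phi$. Then the Hessian of $\Phi$ at $u$ is zero. Otherwise, choose $v$ such that $a\mapsto\Phi(u+av)$ has nonzero second derivative at $0$. Since $\Phi$ is locally homogeneous, the preimage of the cone under $w\mapsto(w_0u+w_1v,w_2)$ has an arc.

Stratify $S$. The strata which are open in $S$ have a dense union. Let $M$ be one of them, of dimension $d>0$. Near a nonzero point of $M$, the set $S$ is the graph of an analytic map over $d$ of the coordinates. Intersect $S$ with a small polyhedral cone around this point, and project to these $d$ coordinates and one more. By the observation, every component of the map is affine. As $M$ is connected and $S$ is a cone, $M$ is an open subset of a linear subspace $V$.

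Let $O$ be the interior of $S\cap V$ in $V$. Then $\overline M\subseteq\overline O\subseteq S$. So it suffices to show that $\overline O$ is semilinear.

Stratify $V$ compatibly with $S\cap V$ and $\partial O$. Let $H\subseteq\partial O$ be a stratum of dimension $d-1$. Near a point of $H$, each of the two sides of $H$ lies inside $S$ or outside $S$. As $S$ is closed and $H\subseteq\partial O$, exactly one side lies inside. By the observation, applied to $S\cap V$, the stratum $H$ lies in a hyperplane. This hyperplane contains $0$, since $\partial O$ is invariant under positive scaling.

These finitely many hyperplanes cut $V$ into open chambers. Inside a chamber, $\partial O$ has codimension at least two and does not disconnect it. So the chamber is contained in $\overline O$ or is disjoint from $O$. Therefore $\overline O$ is a union of closed chambers.
\end{proof}

\section{Defining arbitrary cones in dimension three}\label{SecAll}

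We now show that $\Lambda^\eps$ defines $E^\eps(\psi,J)$ for every continuous convex semialgebraic $\psi$. For $\eps=+$, this follows from Scheiderer's theorem \cite{Sch21}. The proof below is independent of it and treats both signs at once.

\subsection{Analytic points}

\begin{lemma}\label{LemNash}
Let $h$ be an analytic algebraic germ at $a_0$ with $h''(a_0)>0$. Then $\Lambda^\eps$ defines $E^\eps(h,J)$ for some $J$ with $a_0$ in its interior.
\end{lemma}
\begin{proof}
Consider the integral closure of $\IR[a,h]$ in its field of fractions. It is the coordinate ring of a nonsingular affine curve. Its elements are analytic germs, because the ring of convergent power series is integrally closed. Choose algebra generators $f_1=a,f_2,\dots,f_r$ whose linear span contains $h$. After adding multiples of $a$, we may assume $f_j'(a_0)\ne0$ for all $j$.

Let $z$ list all monomials of degree at most two in the $f_j$. Let $\varphi(a)=a^2$ on an interval $J_0$ which contains all $b_j=f_j(a_0)$ in its interior. Then $C$ is the image of the projective closure of the affine curve under the quadratic Veronese embedding of $\IP^r$. So $P$ is nonsingular. In the coordinates $F_0,\dots,F_r$ of $\IP^r$, we have $D_j=(F_j-b_jF_0)^2$. So $P$ is the only common zero. Apply Lemmas \ref{LemParabolaCone} and \ref{LemTransfer} with $k=\IR$.
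\end{proof}

\subsection{Singular points}

\begin{notation}
Write $y\succeq x$ for $\eps(y-x)\ge0$. In this subsection, we give formulas in the chart $w_0=1$, and all their variables are bounded by explicit constraints. Replacing the constant $1$ by a variable $w_0\ge0$ turns such a definition of a nonempty set $B$ into a definition of the cone $\{\lambda(1,b)\mid\lambda\ge0,\ b\in B\}$. The reason is that the bounds force all variables to vanish for $w_0=0$.

So by Lemma \ref{LemSandwich}, we obtain $E^\eps(\psi,J)$ from any such formula in $(x,y)$ which holds on the graph of $\psi$ over $J$ and implies $y\succeq\psi(x)$.
\end{notation}

For $\eps=+$, the next lemma is classical \cite{BN01}.

\begin{lemma}\label{LemPower}
For rational $\gamma>1$, the cone $\Lambda^\eps$ defines $E^\eps(a^\gamma,[0,1])$.
\end{lemma}
\begin{proof}
Write $\gamma=m/n$ with integers $m>n\ge1$. Consider the conditions
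$$1=v_0\ge v_1\ge\dots\ge v_m\ge0,\qquad x=v_n,\qquad y=v_m,$$
together with $(v_{i-1},v_i,v_{i+1})\in\Lambda^\eps$ for $0<i<m$. The latter say $v_{i-1}v_{i+1}\succeq v_i^2$. The choice $v_i=x^{i/n}$ shows that the graph satisfies them.

Conversely, let the conditions hold. If $y>0$, then the sequence $\log v_i$ is convex for $\eps=+$ and concave for $\eps=-$. This gives $y\succeq x^\gamma$. If $y=0$ and $\eps=-$, there is nothing to show. If $y=0$ and $\eps=+$, then $v_{m-1},\dots,v_1$ vanish one after the other, so $x=0$.
\end{proof}

\begin{lemma}\label{LemGerm}
Let $\psi$ be continuous, convex and semialgebraic on $[0,t]$. Then $\Lambda^\eps$ defines $E^\eps(\psi,[0,t'])$ for some $t'>0$.
\end{lemma}
\begin{proof}
Adding an affine function to $\psi$ or multiplying $\psi$ by a positive constant is a linear change of coordinates. So we may assume $\psi(0)=0$.

\emph{Case 1: the right derivative at $0$ is finite.}
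We may assume that it is zero and that $\psi$ does not vanish identically near $0$. After scaling, the Puiseux series of $\psi$ starts with $2x^\gamma$, where $\gamma>1$ is rational. Choose a sufficiently divisible integer $N$ with $2/N<\gamma-1$, and put $\sigma=x^{1/N}$. Then
$$\psi(x)=x^\gamma H(\sigma)\qquad\text{with $H$ analytic and }H(\sigma)=2+O(\sigma^3).$$

We split $\psi$ into two summands. Put $e_i=(1+i/N)/\gamma\in(0,1)$ for $i=0,1,2$. Let $\theta$ be the inverse of the increasing function
$$\kappa(y)=y^{e_0}+y^{e_1}+(\gamma+1)y^{e_2}.$$
With $\rho=y^{1/(\gamma N)}$, the equation $x=\kappa(y)$ becomes $\sigma=\rho\,(1+\rho+(\gamma+1)\rho^2)^{1/N}$. So $\rho=\sigma-\sigma^2/N+O(\sigma^3)$ is analytic in $\sigma$, and
$$\theta(x)=x^\gamma\big(1+\rho+(\gamma+1)\rho^2\big)^{-\gamma}=x^\gamma\big(1-\gamma\sigma-c\sigma^2+O(\sigma^3)\big),$$
where $c=\gamma\big(\frac{\gamma+1}2-\frac1N\big)>0$. Therefore
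\begin{equation}\label{EqSplit}
\psi(x)=\theta(x)+x^\gamma h(\sigma),\qquad h(\sigma)=1+\gamma\sigma+c\sigma^2+O(\sigma^3),
\end{equation}
with an analytic algebraic germ $h$.

By Lemma \ref{LemNash}, the cone $\Lambda^\eps$ defines $E^\eps(h,[0,\delta])$ for small $\delta>0$. We also take $\delta<1$ so small that \eqref{EqSplit} holds and $h'$ and $h-\sigma h'$ are positive for $\sigma\in[0,\delta]$. These two functions, at $\sigma=q/p$, are the partial derivatives of $\hat h(p,q)=p\,h(q/p)$. So $\hat h$ is increasing for the componentwise order on the convex set $W_{[0,\delta]}$.

Consider the following conditions on $(x,y)$, with existentially quantified variables $x_0,x_1,x_2,y_1,y_2,p,q\in[0,1]$:
\begin{gather*}
0\le x\le\delta^N,\qquad y=y_1+y_2,\\
x=x_0+x_1+(\gamma+1)x_2,\qquad y_1\succeq x_i^{1/e_i}\quad(i=0,1,2),\\
p\succeq x^\gamma,\qquad q\succeq x^{\gamma+1/N},\qquad (p,q,y_2)\in E^\eps(h,[0,\delta]).
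\end{gather*}
They are available by Lemma \ref{LemPower}. The second line gives $\kappa(y_1)\succeq x$, that is $y_1\succeq\theta(x)$. Both $(p,q)$ and $(x^\gamma,x^{\gamma+1/N})$ lie in $W_{[0,\delta]}$, so the third line gives $y_2\succeq\hat h(p,q)\succeq x^\gamma h(\sigma)$. By \eqref{EqSplit}, the conditions imply $y\succeq\psi(x)$. For small $x\ge0$ and $y=\psi(x)$, they can be satisfied with equality in place of every $\succeq$.

\emph{Case 2: the right derivative at $0$ is $-\infty$.}
Near $0$, the function $-\psi$ is increasing and concave. Its inverse $\chi$ is convex with right derivative zero at $0$. By Case 1, we can define $E^\eps(\chi,[0,\delta])$ for small $\delta$. For $0\le-y\le\delta$ and $0\le x\le\chi(\delta)$, the condition $x\succeq\chi(-y)$ is equivalent to $y\succeq\psi(x)$.
\end{proof}

\begin{cor}\label{CorFunction}
Let $\psi$ be continuous, convex and semialgebraic on $J$. Then $\Lambda^\eps$ defines $E^\eps(\psi,J)$.
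\end{cor}
\begin{proof}
After translation and reflection, Lemma \ref{LemGerm} applies on each side of each point of $J$. By compactness, $E^\eps(\psi,J)$ is a finite union of cones defined by $\Lambda^\eps$. For $\eps=+$, it is convex and thus also their sum. For $\eps=-$, use Lemma \ref{LemUnion}.
\end{proof}

\subsection{Assembling the pieces}

\begin{thm}\label{ThmPieces}
Let $T\subseteq\IR^3$ be a closed semialgebraic cone, and let $\Delta$ be the set of those $\Lambda^\eps$ for which $T$ has an $\eps$-arc. Then $T$ is a finite union of cones defined by $\Delta$. In particular, $\Delta\cup\{R_\perp\}$ defines $T$. If $T$ is convex, then $\Delta$ defines $T$.
\end{thm}
\begin{proof}
The cones over the six faces of the cube $[-1,1]^3$ cover $\IR^3$. By symmetry, it suffices to treat the cone over the compact set
$$B=\{(x,y)\in[-1,1]^2\mid(1,x,y)\in T\}.$$
By cylindrical decomposition, finitely many points cut $[-1,1]$ into open intervals with the following property. Over each of them, $B$ is a finite disjoint union of strips $\psi_1(x)\le y\le\psi_2(x)$. Here the $\psi_i$ are analytic and semialgebraic, either $\psi_1=\psi_2$ or $\psi_1<\psi_2$ throughout, and each $\psi_i''$ is identically zero or has no zero. The $\psi_i$ extend continuously to the closed interval $J$. Over the cut points, $B$ consists of finitely many points and segments, which give polyhedral cones.

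The cone over a closed strip is $E^+(\psi_1,J)\cap E^-(\psi_2,J)$. If $\psi_1$ is affine, then $E^+(\psi_1,J)$ is polyhedral. Otherwise, the graph of $\psi_1$ meets the interior of the square and gives an arc of $T$. If $\psi_1''>0$, this is a convex arc, and $\Lambda^+$ defines $E^+(\psi_1,J)$ by Corollary \ref{CorFunction}. If $\psi_1''<0$, it is a concave arc, and $E^+(\psi_1,J)$ is a reflection of $E^-(-\psi_1,J)$, which $\Lambda^-$ defines. The function $\psi_2$ is treated symmetrically.

The last two statements follow from Lemma \ref{LemUnion} and from the fact that a convex cone which is a finite union of cones is also their sum.
\end{proof}

\section{Non-definability}\label{SecNon}

\begin{lemma}\label{LemNonEasy}
Convex sets define only convex sets. The cones $\Lambda^+$ and $R_\perp$ together do not define $\Lambda^-$.
\end{lemma}
\begin{proof}
The class of convex sets and the class of finite unions of convex sets are both closed under finite intersections, affine images and affine preimages. The cone $\Lambda^-$ is not in the second class: it contains the points $(1,a,a^2)$, but not the midpoint of any two distinct ones.
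\end{proof}

\begin{lemma}\label{LemNonHard}
The cone $\Lambda^-$ does not define $\Lambda^+$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda^+$ is a projection of
$$T=\Big\{\xi\ \Big|\ \bigwedge_i\ell_i(\xi)\ge0\ \land\ \bigwedge_jX_j(\xi)\in\Lambda^-\Big\},$$
with finitely many affine maps $\ell_i$ and $X_j$. On some open interval, there is a continuous semialgebraic curve $\xi(a)\in T$ which projects to $(1,a,a^2)$. Shrink the interval such that each $\ell_i\circ\xi$ is positive or identically zero, and each $X_j\circ\xi$ stays outside $\Lambda^+$ or stays in $\partial\Lambda^+$. Fix $a$, and for small $h>0$ put
$$\mu=\tfrac12\big(\xi(a-h)+\xi(a+h)\big),\qquad\eta=2\xi(a)-\mu .$$
The strict conditions hold at $\eta$ by continuity. The identities $\ell_i=0$ hold as $\eta$ is an affine combination of points of the curve. If $X_j\circ\xi$ stays in $\partial\Lambda^+$, then $X_j(\mu)\in\Lambda^+$, and the midpoint of $X_j(\mu)$ and $X_j(\eta)$ is a boundary point. So $X_j(\eta)$ is not in the interior of $\Lambda^+$.

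Hence $\eta\in T$. But $\eta$ projects to $(1,a,a^2-h^2)\notin\Lambda^+$.
\end{proof}

\section{Detailed results and corollaries}\label{SecCor}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{ThmSix}]
Associate $R_\perp$, $\Lambda^+$ and $\Lambda^-$ with the three properties. By Lemma \ref{LemUnion} and Theorems \ref{ThmArc} and \ref{ThmPieces}, a closed semialgebraic cone in $\IR^3$ defines the relations associated with its properties and is defined by them. This proves the ``if'' part.

For the converse, let $\Gamma$ define $T$. If all members of $\Gamma$ are convex, then so is $T$. If no member has a concave arc, then $\Lambda^+$ and $R_\perp$ define $T$. So $T$ has no concave arc by Theorem \ref{ThmArc} and Lemma \ref{LemNonEasy}. If no member has a convex arc, then $\Lambda^-$ defines $T$, since it defines $R_\perp$. So $T$ has no convex arc by Theorem \ref{ThmArc} and Lemma \ref{LemNonHard}.

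A cone with a concave arc is not convex. So at most six combinations of the properties occur, and the six listed cones realise them. By Theorem \ref{ThmPieces}, the cones without arcs are exactly the semilinear ones, and the convex ones among them are polyhedral. This gives the stated descriptions.

A cone in class 6 defines $\Lambda^+\cap\Lambda^-$, and therefore the relation $y=x^2$. By $4xy=(x+y)^2-(x-y)^2$, it defines multiplication and thus every real algebraic set. Every semialgebraic set is a projection of one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGap}]
The second part follows from Lemma \ref{LemGeneralHigh} and Theorem \ref{ThmArc}. The definability statements in the first part are Lemma \ref{LemConvexHigh}.

The formula built for that lemma does not use the constant $1$. Moreover, $t\ge0$ is equivalent to $te\in S$ for any fixed $e\in S$ with $-e\notin S$. So $\Lambda^+=\pi_0(X^{-1}(S^m))$ for linear maps $X$ and $\pi_0$ on some vector space. As $\Lambda^+$ contains no line, $\pi_0$ vanishes on the kernel of $X$. Thus $\pi_0=\pi\circ X$ for a linear map $\pi$, and we take the image of $X$ as $L$.
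\end{proof}

\subsection{Application to constraint satisfaction}

Irrational scalars are not available in $\CSP(\Gamma)$. The second-order cone supplies the algebraic ones.

\begin{lemma}\label{LemScalars}
For every real algebraic $\lambda$, the cone $\Lambda^+$ defines the relation $y=\lambda x$ over $\IQ$.
\end{lemma}
\begin{proof}
Let $K=\IQ(\lambda)\subseteq\IR$. Write $K\otimes_\IQ\IR=\IR\times B$, where the first factor belongs to the inclusion of $K$. The element $u=\lambda\otimes1-1\otimes\lambda$ is zero in the first factor and a unit in $B$. The positive elements of $K$ are dense in $\IR_{>0}\times B$. So there are finitely many of them, $\alpha_1=1,\alpha_2,\dots,\alpha_r$, such that every element of $0\times B$ is a nonnegative combination of the $\alpha_iu^2$.

Consider the linear functionals $\xi$ on $K\otimes_\IQ\IR$ with
$$\big(\xi(\alpha_i),\ \xi(\alpha_i\lambda),\ \xi(\alpha_i\lambda^2)\big)\in\Lambda^+\qquad\text{for all }i .$$
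In the coordinates given by a $\IQ$-basis of $K$, these constraints have rational coefficients. They imply $\xi(\alpha_iu^2)\ge0$, so $\xi$ vanishes on $0\times B$. Hence the solutions are exactly the nonnegative multiples of the first projection. The pairs $(\xi(1),\xi(\lambda))$ form the ray through $(1,\lambda)$, and their differences form the required line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCSP}]
\emph{Part 1.} A polyhedral cone which is semialgebraic over $\IQ$ has a description with real algebraic coefficients, because the real algebraic numbers are an elementary subfield of $\IR$. So $\CSP(\Gamma)$ is a linear programming problem over a fixed number field. This is in P by \cite{AB94}.

\emph{Part 2, reductions.} The problem $\CSP(\Lambda^+)$ reduces to $\CSP(\Gamma)$ by Theorem \ref{ThmGap}. If all arities are at most three, then $\Lambda^+$ defines each member of $\Gamma$ by Theorem \ref{ThmPieces}. Correctness of such a formula is a first-order condition on its scalars, so they can be chosen algebraic. Lemma \ref{LemScalars} then gives the reverse reduction.

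To reduce PosSLP to $\CSP(\Lambda^+)$, we follow Tarasov and Vyalyi \cite{TV08}. Use the identities
$$4xy=(x+y)^2-(x-y)^2,\qquad (x-y)^2=2x^2+2y^2-(x+y)^2$$
to write the value of each gate as a difference of two numbers which are computed from $0$ and $1$ by additions, squarings and multiplications with $\frac14$. This enlarges the circuit by a constant factor. Let the output be $A-B$. Relaxing each squaring to $y\ge x^2$ expresses $A$ and $B$ as minima of strictly feasible second-order cone programs. By conic duality \cite{BN01}, $A$ is also the attained maximum of the dual second-order cone program. The integer $A-B$ is positive if and only if some dual solution for $A$ exceeds some primal solution for $B$ by at least $1$.

\emph{Part 2, upper bound.} Membership in $\exists\IR$ is clear. For $\forall\IR$ we use facial reduction \cite{BW81}, in analogy with Ramana's result for semidefinite programs \cite{Ram97}. After copying variables, an instance asks whether the solution set $L$ of a system of linear equations meets a product $K_1\times\dots\times K_m$. Each $K_j$ is a member of $\Gamma$, the relation $\le$, or $\IR$.

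A \emph{step} consists of affine functions $\ell_j$ on the spaces of the factors, such that $\ell_j\ge0$ on $K_j$ and $\sum_j\ell_j$ is a real linear combination of the equations. It replaces each $K_j$ by $K_j\cap\{\ell_j=0\}$. A step loses no solution. So a sequence of steps which makes a factor empty proves infeasibility.

Conversely, let the instance be infeasible. If $L=\emptyset$, then one step with $\ell_1=1$ suffices. Otherwise, as long as the product is nonempty, there is an affine function which vanishes on $L$ and is positive on the relative interior of the product \cite[Theorem 11.2]{Roc70}. Its linear part on each factor is bounded below. Distributing the constant term thus gives a step, and this step lowers the dimension of the product. So linearly many steps suffice.

At each stage, a factor is the intersection of the original factor with an affine subspace, which is described by a bounded number of reals. The conditions on one factor in one step are therefore instances of finitely many fixed first-order formulas. By quantifier elimination, the existence of the whole sequence is an existential sentence of polynomial size.

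\emph{Part 3.} We adapt the argument of \cite[Section 3]{BJO12}. Let $S\in\Gamma$ and $p,q\in S$ be such that the open segment between $p$ and $q$ misses $S$. Choose a rational affine function $\ell$ with $|\ell(p)|<\frac1{10}$ and $|\ell(q)-1|<\frac1{10}$. As $S$ is closed, a sufficiently thin rational polytope $R$ around the segment satisfies
$$U=\ell(S\cap R)\subseteq\big(-\tfrac1{10},\tfrac1{10}\big)\cup\big(\tfrac9{10},\tfrac{11}{10}\big).$$
The set $U$ meets both intervals, and $S$ defines it over $\IQ$. Encode a Boolean variable by $x\in U$, its negation by $1-x$, and a clause by requiring that its three literals have sum at least $\frac12$. This reduces 3-SAT to $\CSP(\Gamma)$.
\end{proof}

\end{document}
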